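# Interpolation along geodesics and the sharp range of global gradient estimates on complete manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Güneysu and Pigola proved second order $L^p$-interpolation inequalities on complete Riemannian manifolds for $p\ge2$. They deduced global $L^p$ gradient bounds for the Poisson equation from the Calderón–Zygmund inequality $CZ(p)$. We prove the interpolation inequalities for all orders and all exponents in $[1,\infty]$, with constants independent of the exponents, and we prove a version for holomorphic families. We deduce that $CZ(p)$ alone implies the $L^s$ gradient estimate for every $1<s\le 2p$, and the $L^s$-boundedness of the corresponding Riesz transform for every $1<s<2p$. Both ranges are optimal, endpoints included, for every $p>1$ and in every dimension $m\geq 2$.

## 1. Introduction

Throughout, $M$ is a connected complete Riemannian $m$-manifold with volume measure $\mu$, and $\Delta=\nabla^*\nabla\ge0$. Tensors carry the Hilbert–Schmidt norm. For $1<s<\infty$ put
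$$\mathcal D_s=\{u\in L^s:\Delta u\in L^s\}.$$
By a theorem of Milatovic [GP, Appendix A], $\mathcal D_s$ is the domain of the generator of the heat semigroup on $L^s$, and $C_c^\infty$ is a core.

Fix $\kappa\ge0$ and put $P=\Delta+\kappa$. For $1<p<\infty$ consider the condition
$$\|\nabla^2u\|_p\le A\,\|Pu\|_p\qquad(u\in C_c^\infty(M)).\tag{CZ$_p$}$$
Since $\kappa\|u\|_p\le\|Pu\|_p$, for $\kappa>0$ this is equivalent to the inequality $CZ(p)$ of [GP], namely $\|\nabla^2u\|_p\le C(\|\Delta u\|_p+\|u\|_p)$.

### Known results

The main theorem of Güneysu and Pigola [GP] is a family of interpolation inequalities. Its central case, stated for $u\in C_c^\infty$, is
$$\|\nabla u\|_s^2\le\|u\|_q\big(\|\Delta u\|_r+(s-2)\|\nabla^2u\|_r\big),\qquad \frac2s=\frac1q+\frac1r,\quad 2\le s<\infty.\tag{1.1}$$
For closed manifolds see Hamilton [Ha, §12]. Güneysu and Pigola deduce that, under $CZ(p)$, every $u\in\mathcal D_p$ lies in $W^{2,p}$. Their additional hypothesis on cut-off functions can be dropped; cf. [Pig].

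For $1<s\le2$ no hypothesis on $M$ is needed. Coulhon and Duong [CD2] proved $\|\nabla u\|_s^2\le C_s\|u\|_s\|\Delta u\|_s$, and Honda, Mari, Rimoldi and Veronelli [HMRV] obtained $C_s=1/(s-1)$. Recently Chen, Jiang, Li and Li [CJLL] proved the stronger Riesz inequality $\|\nabla u\|_s\le C_s\|\Delta^{1/2}u\|_s$.

For $s>2$, even the inclusion $\mathcal D_s\subset W^{1,s}$ can fail [MMPV]. Gradient estimates or Riesz inequalities are known under

- pointwise or integral conditions on the Ricci curvature [Ba, MMPV, He];
- volume doubling together with further hypotheses [ACDH, Ma, CMO];
- the pointwise domination $|\nabla e^{-t\Delta}f|^2\le Ce^{-t\Delta}|\nabla f|^2$ [CDLY].

To my knowledge, the gradient estimate has been derived from $CZ(p)$ only up to the exponent $p$, and no Riesz inequality has been derived from it.

### New results

**Theorem A.**

(a) *Let $E\to M$ be a Euclidean or Hermitian vector bundle with a metric connection. Let $1\le j<k$ be integers, $1\le q,r\le\infty$, $\theta=j/k$ and $\frac1s=\frac{1-\theta}q+\frac\theta r$. If $u\in W^{k,1}_{\rm loc}(M;E)$, $u\in L^q$ and $\nabla^ku\in L^r$, then*
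$$\|\nabla^ju\|_s\le C(m,k)\,\|u\|_q^{1-\theta}\,\|\nabla^ku\|_r^{\theta}.$$

(b) *If $1\le p<\infty$ and $u\in W^{2,1}_{\rm loc}(M)$ is real with $u,\nabla^2u\in L^p$, then*
$$\|\nabla u\|_p^2\le\|u\|_p\Big(\frac6p\|\Delta u\|_p+8\|\nabla^2u\|_p\Big).$$
*If coefficients $a,b$ can replace $6/p,8$ on all complete manifolds, then $a\ge1/p$ and $a+b\ge1$.*

For large $p$, part (b) improves both coefficients in (1.1) by a factor of order $p$. The main result is the following.

**Theorem B.** *Assume (CZ$_p$) for some $p\in(1,\infty)$. The constants $C$ below depend only on the exponents, and in particular not on $m$.*

(a) *If $2\le s\le2p$, then every $u\in\mathcal D_s$ has $\nabla u\in L^s$, and*
$$\|\nabla u\|_s^2\le C(1+A)\,\|u\|_s\|Pu\|_s .$$

(b) *If $2\le s<2p$, then every $u$ in the $L^s$-domain of $P^{1/2}$ satisfies*
$$\|\nabla u\|_s\le C\sqrt{1+A}\;\|P^{1/2}u\|_s .$$

(c) *If $2\le s<2p$, $1<a,b\le\infty$ and $\frac2s=\frac1a+\frac1b$, then $\|\nabla u\|_s^2\le C(1+A)\|u\|_a\|Pu\|_b$ for all $u\in C_c^\infty$.*

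**Theorem C.** *For every $m\ge2$ and $1<p<\infty$ there is a complete $m$-manifold satisfying $CZ(p)$ on which*

(i) *for each $s>2p$, some smooth $u\in\mathcal D_s$ has $\nabla u\notin L^s$;*

(ii) *$\nabla(\Delta+1)^{-1/2}$ is unbounded on $L^{2p}$.*

Theorem B has a higher order version, Theorem 5.1. It also has the following geometric consequence. Let $\mathrm{Ric}_-\ge0$ be the negative part of the lowest eigenvalue of the Ricci tensor.

**Corollary D.** *Let $m\geq2$ and $0\le\alpha<\frac m{m-1}$. Suppose that*
$$\int \mathrm{Ric}_-\,\varphi^2\le\alpha\int|\nabla\varphi|^2+\kappa\int\varphi^2\qquad(\varphi\in C_c^\infty).$$
*Then $\|\nabla u\|_s\le C(m,\alpha,s)\|P^{1/2}u\|_s$ for $2\le s<4$, and $\mathcal D_4\subset W^{1,4}$.*

The results of [Ma, CMO] under subcritical Ricci curvature assume volume doubling and Gaussian heat kernel bounds. Neither is assumed here. I do not claim that the exponent $4$ in Corollary D is optimal.

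### Method and credits

Inequality (1.1) with $q=\infty$, combined with real interpolation, would give Theorem B(a) for $s<2p$. For the endpoint and for (b) we need a three lines theorem for covariant derivatives, Proposition 4.1. We transfer it from the real line along the geodesic flow, so curvature never enters.

Transference is due to Calderón [Ca]. Averaging Hessians over the geodesic flow appears in Colding [Col], and the Gaussian device for dimension-free bounds in Pisier [Pis]. The balanced intervals of §3 come from the classical proof of the Gagliardo–Nirenberg inequality [Ni]. Doubling an exponent by means of imaginary powers is modelled on Auscher and Ben Ali's work on Schrödinger operators in $\mathbb R^n$ [AB]. The necks of §6 are logarithmically modified versions of the connected sums in [CD1].

## 2. Restriction to geodesics

Let $\sigma$ be the uniform probability measure on the sphere of radius $\sqrt m$ in $\mathbb R^m$. In the proof of Theorem A(b) only, $\sigma$ is instead the standard Gaussian measure. Put $\sigma$ on each tangent space and let $\nu=\mu\otimes\sigma$ on $TM$. The geodesic flow $\phi_t$ exists for all times, and it preserves $\nu$ by Liouville's theorem.

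Let $u$ be a section of $E$. For $\xi=(x,v)\in TM$, with geodesic $\gamma_\xi$, let $u^\xi(t)\in E_x$ be the parallel transport of $u(\gamma_\xi(t))$ back to $x$. Put
$$X^lu(\xi)=\nabla^lu(v,\dots,v).$$
Since $\dot\gamma_\xi$ is parallel, $(u^\xi)^{(l)}(t)$ is the parallel transport of $X^lu(\phi_t\xi)$. Hence, for bounded intervals $I$ and $1\le a\le\infty$,
$$\|(u^\xi)^{(l)}(t)\|_{L^a(TM\times I)}=|I|^{1/a}\,\|X^lu\|_{L^a(\nu)}.\tag{2.1}$$

If $u$ is only in $W^{k,1}_{\rm loc}$, then $u^\xi\in W^{k,1}_{\rm loc}(\mathbb R)$ for almost every $\xi$, and the same formulas hold for $l\le k$. Indeed, approximate $u$ in $W^{k,1}_{\rm loc}$ by smooth sections. Then use Fubini's theorem, the invariance of $\nu$, and the compactness of $\bigcup_{|t|\le T}\phi_t(K)$ for compact $K\subset TM$.

Let $B$ be a linear map from $\mathbb R^m$ to a Hilbert space. Then $\int|Bv|^2d\sigma=|B|^2$ and $\int|Bv|^4d\sigma\le3|B|^4$, so Hölder's inequality gives $\int|Bv|\,d\sigma\ge|B|/\sqrt3$. For the spherical measure and $1\le a\le\infty$ we therefore have
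$$\|\nabla u\|_a\le\sqrt3\,\|Xu\|_a,\qquad \|X^ku\|_a\le m^{k/2}\|\nabla^ku\|_a .\tag{2.2}$$

For a real function $u$, $1\le p<\infty$ and either choice of $\sigma$,
$$\|X^2u\|_p\le\|\Delta u\|_p+\sqrt2\,p\,\|\nabla^2u\|_p.\tag{2.3}$$
To see this, let $g$ be a standard Gaussian vector and $B$ a symmetric bilinear form. Then $B(g,g)-\operatorname{tr}B$ is a second order chaos with $L^2$ norm $\sqrt2|B|$. By hypercontractivity [Ja, Theorem 5.10], its $L^p$ norm is at most $\sqrt2\max(1,p-1)|B|$. This proves the Gaussian case. The spherical case follows because $g=(|g|/\sqrt m)\,v$ with independent factors, $v$ spherical, and $\mathbb E(|g|^2/m)^p\ge1$.

## 3. Proof of Theorem A

### Part (a) for $j=1$

Here $\theta=1/k$. Let $h\in W^{k,1}_{\rm loc}(\mathbb R)$ take values in a Euclidean space. Since $k\ge2$, $h$ is $C^1$. For an interval $I$ of length $\ell$, let $a_I$ and $b_I$ be the means of $|h|$ and $|h^{(k)}|$ over $I$. Then
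$$\sup_I|h'|\le C_k\big(\ell^{-1}a_I+\ell^{k-1}b_I\big).\tag{3.1}$$
For scalar $h$, subtract a Taylor polynomial of degree $k-1$ and use the equivalence of norms on such polynomials. For vector-valued $h$, pair with unit vectors.

Call $I$ *balanced* if $a_I=\ell^kb_I$. On such an interval (3.1) reads $\sup_I|h'|\le2C_ka_I^{1-\theta}b_I^\theta$. By Hölder's inequality,
$$\|h'\|_{L^s(I)}\le2C_k\|h\|_{L^q(I)}^{1-\theta}\|h^{(k)}\|_{L^r(I)}^\theta .\tag{3.2}$$

Write $I(t,\ell)$ for the open interval with centre $t$ and length $\ell$. Fix $R,T>0$ and put
$$Z=\{t\in(0,T):\ |h'(t)|>2C_kR^{-1}a_{I(t,R)}\}.$$
Let $t\in Z$. By (3.1), $R^kb_{I(t,R)}>a_{I(t,R)}$. For small $\ell$ the opposite inequality holds: $h'(t)\neq0$ gives $a_{I(t,\ell)}\ge c\ell$, whereas $\ell^kb_{I(t,\ell)}=o(\ell)$. By continuity, $t$ is the centre of a balanced interval of length less than $R$.

Each compact subset of $Z$ is covered by finitely many of these intervals. In a minimal subcover no point lies in more than two of them. Summing (3.2) by Hölder's inequality for sequences gives
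$$\|h'\|_{L^s(Z)}\le4C_k\|h\|_{L^q(-R,T+R)}^{1-\theta}\|h^{(k)}\|_{L^r(-R,T+R)}^\theta.\tag{3.3}$$

Now take $h=u^\xi$. Let $A_R(\xi)$ be the mean of $|u^\xi|$ over $I(0,R)$, and let
$$\Gamma_R=\{|Xu|>2C_kR^{-1}A_R\}\subset TM.$$
Up to a null set, $Z=\{t\in(0,T):\phi_t\xi\in \Gamma_R\}$. Take the $L^s(d\nu(\xi))$ norm of (3.3), and use Hölder's inequality and the invariance of $\nu$:
$$T^{1/s}\|1_{\Gamma_R}Xu\|_s\le4C_k(T+2R)^{1/s}\|u\|_q^{1-\theta}\|X^ku\|_r^\theta .$$
Divide by $T^{1/s}$ and let $T\to\infty$. Since $\|A_R\|_q\le\|u\|_q$, we have $R^{-1}A_R\to0$ almost everywhere along $R=2^n$. Fatou's lemma therefore removes the factor $1_{\Gamma_R}$, and (2.2) finishes the case $j=1$.

### Part (a) in general

Define
$$\frac1{s_l}=\frac{1-l/k}q+\frac{l/k}r,\qquad 0\le l\le k.\tag{3.4}$$
For $l=0,\dots,k-2$ in turn, apply the case $j=1$ to the section $\nabla^lu$ of $(T^*M)^{\otimes l}\otimes E$, with order $k-l$ and exponents $s_l,r$. This gives
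$$\|\nabla^{l+1}u\|_{s_{l+1}}\le C\,\|\nabla^lu\|_{s_l}^{1-\frac1{k-l}}\,\|\nabla^ku\|_r^{\frac1{k-l}} .$$
Induction on $l$ proves (a).

### Part (b)

Let $\sigma$ be Gaussian. Taylor's formula gives
$$2\ell\,h'(t)=h(t+\ell)-h(t-\ell)-\int_0^\ell(\ell-\tau)\big(h''(t+\tau)-h''(t-\tau)\big)\,d\tau .$$
With $h=u^\xi$, (2.1) yields $\|Xu\|_p\le\ell^{-1}\|u\|_p+\frac\ell2\|X^2u\|_p$. Optimizing in $\ell$,
$$\|Xu\|_p^2\le2\|u\|_p\|X^2u\|_p.$$
Moreover $\|Xu\|_p=\gamma_p\|\nabla u\|_p$, where $\gamma_p$ is the $L^p$ norm of a standard Gaussian variable. Stirling's bound $\Gamma(x)\ge\sqrt{2\pi}\,x^{x-1/2}e^{-x}$ gives
$$\gamma_p^p=\frac{2^{p/2}}{\sqrt\pi}\,\Gamma\Big(\frac{p+1}2\Big)\ge\sqrt{\frac2e}\Big(\frac{p+1}e\Big)^{p/2}\ge\Big(\frac pe\Big)^{p/2}.$$
The inequality now follows from (2.3), because $2e<6$ and $2\sqrt2\,e<8$.

For the lower bounds, let $u$ be a coordinate function on the $m$-sphere of radius $\sqrt m$. Then
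$$\Delta u=u,\qquad |\nabla^2u|=|u|/\sqrt m,\qquad |\nabla u|^2=1-u^2/m.$$
The case $m=1$ gives $a+b\ge1$. As $m\to\infty$, the absolute moments of $u$ under normalized volume tend to the Gaussian ones. Hence $a\ge\gamma_p^{-2}\ge1/p$. ∎

## 4. A three lines theorem for covariant derivatives

Let $\Sigma=\{0\le\operatorname{Re}z\le1\}$. A map from $\Sigma$ to a Banach space is *admissible* if it is bounded, continuous, and holomorphic in the interior. In this section $E$ is Hermitian.

**Proposition 4.1.** *Let $k\ge2$, $1<q\le\infty$, $1<r<\infty$, and let $s_l$ be as in (3.4). Let $z\mapsto u_z\in W^{k,r}(M;E)$ be admissible. Put*
$$N_0=\sup_{y\in\mathbb R}\|u_{iy}\|_q,\qquad N_1=\sup_{y\in\mathbb R}\|X^ku_{1+iy}\|_r,$$
*and assume $N_0<\infty$. Then*
$$\|\nabla u_{1/k}\|_{s_1}\le C(k,q,r)\,N_0^{1-1/k}N_1^{1/k}.\tag{4.1}$$
*Moreover, for $1\le j<k$,*
$$\|\nabla^ju_{j/k}\|_{s_j}\le C(m,k,q,r)\,N_0^{1-j/k}\sup_y\|\nabla^ku_{1+iy}\|_r^{j/k}.\tag{4.2}$$

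We use two classical facts about Hilbert space valued functions on $\mathbb R$; see [FS] and [St2, Chapters I, IV, VI]. Let
$$h^\#(t)=\sup_{I\ni t}\frac1{|I|}\int_I|h-h_I|$$
be the sharp maximal function, where $h_I$ is the mean of $h$ over $I$.

**(F1)** If $\beta\in C_c^\infty(\mathbb R\setminus\{0\})$ and $|\beta(\tau)|+|\tau\beta'(\tau)|\le B$, then the Fourier multiplier $\beta(D)$ satisfies $\|(\beta(D)h)^\#\|_a\le C_aB\|h\|_a$ for $1<a\le\infty$. This is Mihlin's theorem together with the maximal theorem, and for $a=\infty$ it is the $L^\infty\to\mathrm{BMO}$ bound.

**(F2)** If $1<s<\infty$ and $h\in L^s$, then $\|h\|_s\le C_s\|h^\#\|_s$.

*Proof of Proposition 4.1.* Put $\theta=1/k$ and $s=s_1\in(1,\infty)$. Identify the fibres of $E$ with one Hilbert space by a measurable orthonormal frame. We work on $\Omega=TM\times\mathbb R$. Multipliers and sharp functions act in the variable $t\in\mathbb R$.

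*Truncation in time.* Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $T\ge1$ put
$$H_z(\xi,t)=\chi(t/T)\,u_z^\xi(t).$$
By (2.1), $z\mapsto H_z\in L^r(\Omega)$ is admissible. By (2.1) and the Leibniz rule,
$$\|H_{iy}\|_q\le(4T)^{1/q}N_0,\qquad\|\partial_t^kH_{1+iy}\|_r\le(4T)^{1/r}(N_1+K/T).\tag{4.3}$$
Here $K$ depends on $\sup_z\|u_z\|_{W^{k,r}}$, but not on $y$ or $T$.

*The analytic family.* For $n\ge2$ put $\eta_n(\tau)=\chi(\tau/n)-\chi(n\tau)$, and define
$$\beta_z(\tau)=i\,\operatorname{sgn}(\tau)\,|\tau|^{kz}\eta_n(\tau),\qquad G_z=e^{(z-\theta)^2}\beta_z(D)H_z .$$
Since $\eta_n\in C_c^\infty(\mathbb R\setminus\{0\})$, the convolution kernel of $\beta_z(D)$ is an entire $L^1(\mathbb R)$-valued function of $z$, of polynomial growth on $\Sigma$. So $z\mapsto G_z\in L^r(\Omega)$ is admissible. Also
$$G_\theta=\eta_n(D)\,\partial_tH_\theta.$$
The symbols $\beta_{iy}(\tau)$ and $\beta_{1+iy}(\tau)/(i\tau)^k$ satisfy the hypothesis of (F1) with $B=C_k(1+|y|)$, uniformly in $n$. The factor $e^{(z-\theta)^2}$ absorbs this growth. Thus, uniformly in $y$ and $n$,
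$$\|G_{iy}^\#\|_q\le C\|H_{iy}\|_q,\qquad\|G_{1+iy}^\#\|_r\le C\|\partial_t^kH_{1+iy}\|_r.\tag{4.4}$$

*Interpolation.* Let $\omega$ be the harmonic measure of $\partial\Sigma$ at $\theta$. For every $\lambda>0$,
$$G_\theta=\int_{\partial\Sigma}\lambda^{z-\theta}G_z\,d\omega(z)\quad\text{in }L^r(\Omega).$$
For $l=0,1$ put $\Phi_l=\int_{\operatorname{Re}z=l}G_z^\#\,d\omega(z)$. By Fubini's theorem and the sublinearity of the sharp function,
$$G_\theta^\#\le\lambda^{-\theta}\Phi_0+\lambda^{1-\theta}\Phi_1$$
almost everywhere, simultaneously for all rational $\lambda>0$. Optimizing at each point gives $G_\theta^\#\le2\Phi_0^{1-\theta}\Phi_1^\theta$. By the inequalities of Hölder and Minkowski, (4.3) and (4.4),
$$\|G_\theta^\#\|_{L^s(\Omega)}\le C(4T)^{1/s}N_0^{1-\theta}(N_1+K/T)^\theta .$$

*Removal of the truncations.* For almost every $\xi$, the function $H_\theta(\xi,\cdot)$ is $C^1$ with compact support. Hence $G_\theta(\xi,\cdot)$ lies in $L^s(\mathbb R)$ and converges there to $\partial_tH_\theta(\xi,\cdot)$ as $n\to\infty$. By (2.1), (F2) and Fatou's lemma,
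$$(2T)^{1/s}\|Xu_\theta\|_s\le\|\partial_tH_\theta\|_{L^s(\Omega)}\le C(4T)^{1/s}N_0^{1-\theta}(N_1+K/T)^\theta .$$
Divide by $T^{1/s}$, let $T\to\infty$ and use (2.2). This proves (4.1).

*Higher derivatives.* Admissibility and the numbers $N_0,N_1$ are invariant under vertical translation. So (4.1) holds on the whole line $\operatorname{Re}z=1/k$. For $l=0,\dots,j-1$ in turn, apply this statement to the family
$$z\mapsto\nabla^lu_{(l+(k-l)z)/k},$$
with order $k-l$ and exponents $s_l,r$. Using (2.2), induction gives (4.2) as in §3. ∎

## 5. Proof of Theorem B and its consequences

The semigroup $e^{-tP}$ is symmetric and contractive on every $L^a$, $1\le a\le\infty$. Hence $\|\lambda(P+\lambda)^{-1}\|_{a\to a}\le1$ for $\lambda>0$.

In particular $\|Pu\|_p\le2\|(P+\varepsilon)u\|_p$. So (CZ$_p$) persists, with constant $2A$, when $\kappa$ is replaced by $\kappa+\varepsilon$. The operators $(P+\varepsilon)^{1/2}$ have the same domain as $P^{1/2}$ and converge to it on that domain as $\varepsilon\to0$ [Haa, §3.1]. Our constants will not depend on $\kappa$, so **we may assume $\kappa>0$**.

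We use two general theorems on symmetric contraction semigroups [St1, Cow]:
$$\|P^{iy}\|_{a\to a}\le C_ae^{\pi|y|}\qquad(1<a<\infty,\ y\in\mathbb R),\tag{5.1}$$
$$\|f^*\|_a\le C_a\|f\|_a\qquad(1<a\le\infty),\quad\text{where } f^*=\sup_{t\ge0}|e^{-tP}f|.\tag{5.2}$$
The constants depend only on $a$. For $1<a<\infty$, the family $P^{-z}$ is strongly continuous on $L^a$ for $\operatorname{Re}z\ge0$ and holomorphic for $\operatorname{Re}z>0$. Its norm is at most $C_a\kappa^{-\operatorname{Re}z}e^{\pi|\operatorname{Im}z|}$.

Since $C_c^\infty$ is a core, (CZ$_p$) and Theorem A(b) show that $\mathcal D_p$, with its graph norm, embeds continuously in $W^{2,p}$. Since $\|\Delta u\|_p\le2\|Pu\|_p$, applying (2.3) to real and imaginary parts gives
$$\|X^2u\|_p\le C_p(1+A)\|Pu\|_p\qquad(u\in\mathcal D_p\text{ complex-valued}).\tag{5.3}$$

Given $2\le s\le2p$, define $q$ by $\frac1q=\frac2s-\frac1p$. Then $1<q\le\infty$, and $q<\infty$ exactly when $s<2p$. Let $f$ be a simple function with $\|f\|_s=1$, and put
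$$f_z=\frac f{|f|}\,|f|^{\,s\left(\frac{1-z}q+\frac zp\right)}\,1_{\{f\ne0\}} .\tag{5.4}$$
This family is admissible in $L^p$. It satisfies $f_{1/2}=f$ and $\|f_{iy}\|_q=\|f_{1+iy}\|_p=1$.

### Part (a)

For $\lambda>0$ let $u_z=(P+\lambda)^{-1}f_z$. This family is admissible in $\mathcal D_p$, hence in $W^{2,p}$. We have $N_0\le1/\lambda$, also when $q=\infty$. By (5.3), $N_1\le C(1+A)$. Thus (4.1) with $k=2$ gives
$$\|\nabla(P+\lambda)^{-1}f\|_s\le C\sqrt{(1+A)/\lambda}\;\|f\|_s .$$
This extends to all $f\in L^s$, because simple functions are dense and $\nabla$ is closed. For $u\in\mathcal D_s$ take $f=Pu+\lambda u$. Then
$$\|\nabla u\|_s\le C\sqrt{1+A}\,\big(\lambda^{-1/2}\|Pu\|_s+\lambda^{1/2}\|u\|_s\big).$$
Optimizing in $\lambda$ proves (a).

### Part (b)

Now $q<\infty$. For $\delta>0$ let
$$u_z=e^{(z-1/2)^2}P^{-z}(1+\delta P)^{-1}f_z .$$
This family is admissible in $\mathcal D_p$, hence in $W^{2,p}$. By (5.1) on $L^q$, $N_0\le C$. By (5.3) and (5.1) on $L^p$, $N_1\le C(1+A)$. Neither bound depends on $\delta$ or $\kappa$. So (4.1) gives
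$$\|\nabla P^{-1/2}(1+\delta P)^{-1}f\|_s\le C\sqrt{1+A}\;\|f\|_s .$$
As before, this extends to all $f\in L^s$. Letting $\delta\to0$ and using again that $\nabla$ is closed proves (b).

### Part (c)

For $u\in C_c^\infty$,
$$P^{1/2}u=\frac1{2\sqrt\pi}\int_0^\infty(u-e^{-tP}u)\,\frac{dt}{t^{3/2}},\qquad u-e^{-tP}u=\int_0^te^{-\tau P}Pu\,d\tau.\tag{5.5}$$
Thus $|u-e^{-tP}u|\le\min\{2u^*,\,t(Pu)^*\}$, and so $|P^{1/2}u|^2\le C\,u^*(Pu)^*$. Now combine (b), Hölder's inequality and (5.2). ∎

### Higher order Riesz transforms

**Theorem 5.1.** *Let $k\ge2$ and $1<p<\infty$. Suppose that $\|\nabla^ku\|_p\le A\|P^{k/2}u\|_p$ for all $u$ in the $L^p$-domain of $P^k$. If $1\le j<k$ and $p\le s<kp/j$, then*
$$\|\nabla^ju\|_s\le C(m,k,p,s)\,A^{j/k}\,\|P^{j/2}u\|_s$$
*for all $u$ in the $L^s$-domain of $P^{j/2}$.*

*Proof.* The Taylor coefficients of $(1-x)^{1/2}$ have absolute sum $2$. Substituting the contraction $x=\varepsilon(P+\varepsilon)^{-1}$ shows that $\|P^{k/2}u\|_p\le2^k\|(P+\varepsilon)^{k/2}u\|_p$. So we may again assume $\kappa>0$.

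By local elliptic regularity and Theorem A(a), the $L^p$-domain of $P^k$ embeds continuously in $W^{k,p}$. Put $\theta=j/k$ and define $q\in[p,\infty)$ by $\frac1s=\frac{1-\theta}q+\frac\theta p$. Define $f_z$ by (5.4), so that $f_\theta=f$. Apply (4.2) with $r=p$ to
$$u_z=e^{(z-\theta)^2}P^{-kz/2}(1+\delta P)^{-k}f_z .$$
By (5.1), $N_0\le C$ and $\sup_y\|\nabla^ku_{1+iy}\|_p\le CA$. Conclude as in part (b). ∎

### Proof of Corollary D

Let $u\in C_c^\infty$ be real. The hypothesis extends to the compactly supported Lipschitz function $\varphi=|\nabla u|$. Bochner's formula gives
$$\|\nabla^2u\|_2^2\le\|\Delta u\|_2^2+\kappa\|\nabla u\|_2^2+\alpha\|\nabla|\nabla u|\|_2^2\le\|Pu\|_2^2+\alpha\|\nabla|\nabla u|\|_2^2 .$$
A trace-free symmetric matrix $B$ has operator norm at most $\sqrt{(m-1)/m}\,|B|$. Hence, almost everywhere,
$$|\nabla|\nabla u||\le\sqrt{\tfrac{m-1}m}\,|\nabla^2u|+\tfrac1m|\Delta u| .$$
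Combining the two inequalities,
$$\Big(1-\sqrt{\alpha\,\tfrac{m-1}m}\Big)\|\nabla^2u\|_2\le\Big(1+\frac{\sqrt\alpha}m\Big)\|Pu\|_2 .$$
This is (CZ$_2$), and Theorem B applies. ∎

For example, every complete two-sided stable minimal hypersurface of $\mathbb R^{m+1}$ satisfies the hypothesis with $\alpha=1$ and $\kappa=0$. Indeed $\mathrm{Ric}_-\le|\mathrm{II}|^2$ by the Gauss equation.

## 6. Proof of Theorem C

In this section $C,c>0$ depend only on $m$, $p$ and, where it occurs, $s$.

### The manifold

Let $M=\mathbb R\times\mathbb T^{m-1}$, where $\mathbb T=\mathbb R/\mathbb Z$, with the complete metric $g=dt^2+F(t)^2|dy|^2$. With $w=F^{m-1}$,
$$d\mu=w\,dt\,dy,\qquad\Delta=-w^{-1}\partial_t(w\,\partial_t)-F^{-2}\textstyle\sum_i\partial_{y_i}^2 .$$
For an integer $N\ge1$ and $|t|\le1$ put
$$\varepsilon=2^{-N},\qquad\rho=\sqrt{\varepsilon^2+t^2},\qquad\ell=1+\log(\rho/\varepsilon),\qquad w_N=\rho^{2p-1}\ell^{\,p}.\tag{6.1}$$
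Then $|w_N'|\le(3p-1)w_N/\rho$.

Place translates $J_1,J_2,\dots$ of $[-1,1]$ along the positive axis, separated by gaps of length at least $1$. We call them *necks*. On $J_N$, let $\rho$ be the translate of the function in (6.1), and let $w$ be the translate of $c_Nw_N$, where $c_N>0$. Extend $\rho$ to a $1$-Lipschitz function on $\mathbb R$ with values in $[1,2]$ off the necks.

Given $\delta>0$, we can arrange that $w$ is smooth and positive and that
$$|w'|\le3p\,w/\rho,\qquad F\le\delta\rho\qquad\text{on }\mathbb R.\tag{6.2}$$
Indeed, first choose $c_N$ so small that $F\le\delta2^{-N-1}$ on $J_N$. Then make the gaps long enough to join the values of $\log w$ slowly, and take $w$ constant near $-\infty$. The number $\delta=\delta(m,p)$ is fixed in Step 2.

Steps 1–3 prove $CZ(p)$, and Steps 4–5 prove (i) and (ii).

### Step 1: a weighted estimate

For $u\in C_c^\infty(M)$, with $C$ independent of $\delta$,
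$$\|\nabla^2u\|_p+\|F^{-2}\partial_y^2u\|_p\le C\big(\|\Delta u\|_p+\|\rho^{-2}u\|_p\big),\tag{6.3}$$
$$\|\nabla^2u\|_{L^p(\{\rho\ge1\})}\le C\big(\|\Delta u\|_p+\|u\|_p\big).\tag{6.4}$$
Here $\partial_y^2u$ is the matrix of second derivatives in $y$.

To prove this, fix $(t_0,y_0)$, put $\rho_0=\rho(t_0)$, and lift $u$ to $\mathbb R\times\mathbb R^{m-1}$. Use the coordinates
$$t=t_0+\rho_0\tau,\qquad y=y_0+\rho_0\eta/F(t_0),\qquad(\tau,\eta)\in Q=(-\tfrac12,\tfrac12)^m.$$
In them $\rho_0^{-2}g=d\tau^2+\tilde F(\tau)^2|d\eta|^2$, with $\tilde F(0)=1$ and $|(\log\tilde F)'|\le6p$. The interior $L^p$ estimate [GT, Theorem 9.11] therefore gives, with a uniform constant,
$$\|u\|_{W^{2,p}(Q/2)}\le C\big(\|\rho_0^2\Delta u\|_{L^p(Q)}+\|u\|_{L^p(Q)}\big).$$
The Christoffel symbols are uniformly bounded on $Q$, and $w$ and $\rho$ are comparable there to their values at $t_0$. Take $p$-th powers and average over $y_0\in\mathbb T^{m-1}$:
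$$\int_{|t-t_0|<\rho_0/4}\big(|\nabla^2u|^p+|F^{-2}\partial_y^2u|^p\big)\,d\mu\le C\int_{|t-t_0|<\rho_0/2}\big(|\Delta u|^p+|\rho^{-2}u|^p\big)\,d\mu .$$
Since $\rho$ is $1$-Lipschitz, integrating against $dt_0/\rho(t_0)$ gives (6.3). Integrating only over $\{\rho(t_0)\ge1/2\}$ gives (6.4).

### Step 2: functions with zero mean on the fibres

Write $u=\bar u+u^\perp$, where $\bar u(t)$ is the mean of $u(t,\cdot)$. This averaging commutes with $\Delta$ and contracts $L^p$. Applying the Poincaré inequality on the torus twice, and then (6.2), gives
$$\|\rho^{-2}u^\perp\|_p\le C\delta^2\|F^{-2}\partial_y^2u^\perp\|_p .$$
Fix $\delta$ so small that this term can be absorbed in (6.3) for $u^\perp$. Then $\|\nabla^2u^\perp\|_p\le C\|\Delta u\|_p$.

### Step 3: functions of $t$ alone

For such $u$, (6.2) gives $|\nabla^2u|\le|\Delta u|+C|u'|/\rho$. In view of (6.4), it remains to prove on each neck, uniformly in $N$, that
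$$\|u'/\rho\|\le C(\|u\|+\|\Delta u\|).\tag{6.5}$$
Here the neck has been translated to $J=[-1,1]$, and $\|\cdot\|$ is the norm of $L^p(J,w\,dt)$. The factor $c_N$ cancels, so we take $w=w_N$.

For some constant $b$,
$$u'=\frac bw-U,\qquad U(t)=\frac1{w(t)}\int_0^tw\,\Delta u .$$
Since $w$ increases with $|t|$, the function $W(t)=\int_0^tw$ satisfies $|W|\le\rho w$. With $p'=p/(p-1)$, Hardy's inequality in the variable $W$ gives
$$\|U/\rho\|\le p'\|\Delta u\|.\tag{6.6}$$

Next, $\rho^{p'}w^{-p'/p}=\rho^{-1}\ell^{-p'}$. The integral of this function over $\mathbb R$ is independent of $\varepsilon$, and it is finite because $p'>1$. This is the purpose of the logarithm in (6.1). Hölder's inequality and (6.6) now give
$$\int_J|U|\,dt\le C\|\Delta u\|.$$

Since $w\ge c$ for $\frac12\le|t|\le1$, there are points $t_\pm\in\pm[\frac12,1]$ with $|u(t_\pm)|\le C\|u\|$. Integrating $u'$ between them,
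$$c\,|b|\,\varepsilon^{2-2p}\le|b|\int_{t_-}^{t_+}\frac{dt}w\le C(\|u\|+\|\Delta u\|).$$
On the other hand,
$$\Big\|\frac1{\rho w}\Big\|^p\le\int_{\mathbb R}\rho^{-1-2p(p-1)}\,dt=C\,\varepsilon^{p(2-2p)} .$$
Hence $\|b/(\rho w)\|\le C(\|u\|+\|\Delta u\|)$. Together with (6.6) this proves (6.5). Summing $p$-th powers over the necks and using Step 2, we conclude that **$M$ satisfies $CZ(p)$**.

### Step 4: proof of (i)

Work on the $N$-th neck, translated to $J$, and divide $\mu$ by $c_N$. This changes neither $\Delta$ nor any ratio of two $L^s$ norms. The function
$$h(t)=\varepsilon^{2p-2}\int_0^t\frac{d\tau}{w_N(\tau)}$$
is harmonic on the neck, with $|h|\le C$ and $0<h'\le1/\rho$. On $B=\{|t|\le\varepsilon/2\}$ we have $h'\ge c/\varepsilon$, and $\mu(B)\ge\varepsilon^{2p}$.

Fix $\psi\in C_c^\infty(-1,1)$ with $\psi=1$ on $[-\frac12,\frac12]$. For $1\le j\le N$ put $v_j=h(t)\psi(2^jt)\in C_c^\infty(M)$. Then
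$$v_j=h\text{ on }B,\qquad|v_j|\le C,\qquad|\Delta v_j|\le C4^j,\qquad\mu(\operatorname{supp}v_j)\le C2^{-2pj}N^p.\tag{6.7}$$
The third bound holds because $\Delta h=0$ and $\rho\ge2^{-j-1}$ wherever the cut-off has nonzero derivatives.

In particular,
$$\|\nabla v_1\|_s\ge c\,2^{N(1-2p/s)},\qquad\|v_1\|_s+\|\Delta v_1\|_s\le CN^{p/s}.$$
For $s>2p$, the ratio of these two quantities grows exponentially in $N$. Return to the original measure, and let $u_N$ be the multiple of $v_1$ with $\|u_N\|_s+\|\Delta u_N\|_s=N^{-2}$. The supports of the $u_N$ are disjoint and locally finite. So $u=\sum_Nu_N$ is smooth and lies in $\mathcal D_s$, but $\nabla u\notin L^s$.

### Step 5: proof of (ii)

Let $P=\Delta+1$ and $g_j=P^{1/2}v_j$, with $\mu$ normalized as in (6.7). By (5.5),
$$\|g_j\|_a^2\le C\|v_j\|_a\|Pv_j\|_a\qquad(a=1,\infty).$$
So (6.7) gives
$$\|g_j\|_\infty\le C2^j,\qquad\|g_j\|_1\le C2^{j(1-2p)}N^p .$$
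Put $S_0=0$ and $S_j=|g_1|+\dots+|g_j|$, so that $S_j\le C2^j$. By convexity, $S_j^{2p}-S_{j-1}^{2p}\le2p\,S_j^{2p-1}|g_j|$. Therefore $v=v_1+\dots+v_N$ satisfies
$$\|P^{1/2}v\|_{2p}^{2p}\le\int S_N^{2p}\,d\mu\le C\sum_{j=1}^N2^{j(2p-1)}\|g_j\|_1\le CN^{p+1}.$$
But $v=Nh$ on $B$, so $\|\nabla v\|_{2p}^{2p}\ge cN^{2p}$. The ratio is at least $cN^{p-1}$, which tends to infinity. ∎

**Remark 6.1 (the case $\kappa=0$).** Let $m>2p$, and take $w=c_0\rho^{2p-1}\ell^p$ on all of $\mathbb R$, with $\varepsilon=1$. Then (6.2) holds for small $c_0$. Steps 1 and 2 are unchanged. Step 3, with $J=\mathbb R$ and $t_\pm$ far outside the support of $u$, gives (CZ$_p$) with $\kappa=0$.

After rescaling the metric, the region $\{|t|\le2^N\}$ becomes the $N$-th neck. For $\kappa=0$ the inequalities in Theorem B(a) and (b) are scale invariant. The test functions of Steps 4 and 5 therefore show that (a) fails for $s>2p$ and that (b) fails for $s=2p$. So both ranges are also optimal when $\kappa=0$.
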